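\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\cL}{\mathcal L}

\title{Sharp thresholds for the statistics of photon-added Barut-Girardello like coherent states of the time-dependent Landau problem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Lawson, Sodoga and Avossevou [arXiv:2101.02462] constructed $m$-photon-added Barut-Girardello like coherent states, of amplitude $z$ and index $\ell$, for a Landau particle with time-dependent parameters. From plots at large $|z|$ they concluded that these states are sub-Poissonian and that each added photon strengthens this property. Here both questions are treated analytically. The states are sub-Poissonian to all orders at every amplitude. Their Mandel parameter stays below $-1/2$ for all $z$ if and only if $\ell\le4m-1/2$, and otherwise crosses $-1/2$ exactly once. One more photon lowers the Mandel parameter for all $z\ne0$ if and only if $m(m+1)\le\ell+1$, and otherwise raises it for small $z$. This reversal never occurs for $|z|\ge15/2$. Outside a bounded set of pairs $(m,\ell)$ it is confined to $|z|<1$, and the radius $1$ is optimal.
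\end{abstract}

\section{Introduction}

Coherent states entered quantum optics through the work of Glauber \cite{Glauber}, and Klauder \cite{Klauder} isolated their defining requirements: normalizability, continuity in the label and a resolution of unity. Barut and Girardello \cite{BG} extended the notion to $su(1,1)$ by diagonalizing the lowering generator. In a two-mode realization their states are the pair coherent states, whose statistics were studied by Agarwal \cite{Agarwal}.

Photon-added states are due to Agarwal and Tara \cite{AT}. Lu and Guo \cite{LG} applied the construction to pair coherent states and reported sub-Poissonian statistics. Popov \cite{Popov} treated the Barut-Girardello states of the pseudoharmonic oscillator, and hypergeometric and shape invariant generalizations followed \cite{SAH,SHA}. General formulas for the moments of photon-added states are given in \cite{Barnett,Santiago}. For another family of states, Honarasa et al.\ \cite{Honarasa} observed numerically that excitation can weaken nonclassicality.

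The closest work is that of Lawson, Sodoga and Avossevou \cite{LSA} on the time-dependent Landau problem (TDLP). They wrote the Mandel parameter $Q_m$ of the photon-added Barut-Girardello like coherent states (PABGLCSs) in terms of Meijer functions. Their plots, restricted to sufficiently large $|z|$, show that $Q_m$ is negative and decreases with $m$.

We prove the first observation at all amplitudes and to all orders, and strengthen it to $Q_m<-1/2$ in an exactly determined range. We show that the second is false in general, find exactly when it holds at all amplitudes, and bound the region where it fails. The main results are Theorems \ref{half} and \ref{add}, and we know of no earlier form of either. Theorems \ref{all} and \ref{convex} are direct applications of classical tools, credited where they are used.

Sections \ref{model} and \ref{algebra} recall the model and its $su(1,1)$ symmetry. Section \ref{bg} introduces the Barut-Girardello like states and the class of distributions needed later. Section \ref{pa} deals with the photon-added states, and Section \ref{concl} concludes.

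\section{Review of the model}\label{model}

With $\hbar=1$, a particle of charge $q$ and position $\vec\xi\in\mathbb R^2$, in a magnetic field $\mathcal B$ and an electric field $\vec{\mathcal E}(t)$, has in the symmetric gauge the Hamiltonian
\begin{equation}
H(t)=\frac{\vec p^{\,2}}{2M}+\frac12M\Omega^2\vec\xi^{\,2}-\frac{\omega_c}{2}L_z-q\vec{\mathcal E}\cdot\vec\xi .
\end{equation}
Here $M=M(t)$, $\omega_c=q\mathcal B/M$ and $\Omega^2=\omega(t)^2+\omega_c^2/4$. A phase-space translation along a classical trajectory removes the electric term, up to an overall phase. Let $\rho>0$ solve $\ddot\rho+(\dot M/M)\dot\rho+\Omega^2\rho=M^{-2}\rho^{-3}$. In the translated frame, the Lewis-Riesenfeld method \cite{LR,LSA} gives the orthonormal solutions
\begin{equation}
\psi_k^\ell=(-1)^k\sqrt{\frac{k!}{\pi\Gamma(k+\ell+1)}}\,\frac{\xi^\ell}{\rho^{\ell+1}}\,
e^{(iM\dot\rho/\rho-\rho^{-2})\xi^2/2}\,L_k^\ell\!\left(\frac{\xi^2}{\rho^2}\right)e^{i\ell\vartheta+i\gamma_k^\ell(t)},
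\end{equation}
where $(\xi,\vartheta)$ are polar coordinates and $\dot\gamma_k^\ell=-(2k+\ell+1)/(M\rho^2)+\ell\omega_c/2$.

\section{su(1,1) Lie algebraic treatment}\label{algebra}

On the span of the $\psi_k^\ell(t)$, $k\ge0$, define
\begin{equation}
N\psi_k^\ell=k\psi_k^\ell,\qquad K_+\psi_k^\ell=\sqrt{(k+1)(k+\ell+1)}\,\psi_{k+1}^\ell,\qquad K_-=K_+^\dagger .
\end{equation}
With $K_0=N+(\ell+1)/2$ one has $[K_-,K_+]=2K_0$ and $[K_0,K_\pm]=\pm K_\pm$. As in \cite{LSA}, $N$ is called the photon number. A superposition of the $\psi_k^\ell(t)$ with constant coefficients solves the Schr\"odinger equation, so the statistics below hold at all times. In the TDLP $\ell$ is an integer, but the proofs apply to every real $\ell\ge0$. We write $L=\ell+1$.

\section{Barut-Girardello like coherent states}\label{bg}

\subsection{Construction}

Put $x=|z|^2$. The normalized eigenstates of $K_-$ are \cite{BG}
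\begin{equation}
|\psi_z^\ell\rangle=G_0(x)^{-1/2}\sum_{j\ge0}\frac{z^j\,|\psi_j^\ell\rangle}{\sqrt{j!\,\Gamma(j+L)}},\qquad G_0(x)=x^{-\ell/2}I_\ell(2\sqrt x).
\end{equation}

\subsection{The statistical properties}

Let $\cL$ be the set of non-polynomial entire functions of order at most $1/2$, with nonnegative Taylor coefficients and only real nonpositive zeros. The zeros of the Bessel function $J_\ell$ are real, so $G_0\in\cL$. By Hadamard's theorem, every $g\in\cL$ has the form
\[
g(x)=Ax^k\prod_{\nu\ge1}(1+x/x_\nu),\qquad A>0,\quad x_\nu>0 .
\]
Throughout, \emph{a prime denotes $\theta=x\,d/dx$}. For $c\ge0$, the function $(\theta+c)g/g=c+k+\sum_\nu x/(x+x_\nu)$ has nonzero imaginary part off the real axis. Hence $\theta+c$ and $d/dx$ preserve $\cL$. This is Laguerre's classical argument; see \cite{KK} for its hypergeometric applications.

To $g=\sum_j\alpha_jx^j\in\cL$ and $x>0$ we attach the variable $J$ with $P(J=j)=\alpha_jx^j/g(x)$. Then $\langle\phi(J)\rangle'=\mathrm{Cov}(\phi(J),J)$. Its mean is $n=(\ln g)'$ and its variance is $V=n'$. Set
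\begin{equation}
\zeta=V'/V,\qquad \delta=1-\zeta,\qquad \eta=V''/V,\qquad h=2V+\zeta'=2V+\eta-\zeta^2 .
\end{equation}

The product formula shows that $J-k$ is a sum of independent Bernoulli variables with parameters $p_\nu=x/(x+x_\nu)$ (see \cite{Pitman}). Thus $n=k+\sum p_\nu$ and $V=\sum p_\nu(1-p_\nu)$. Moreover $\zeta$ and $\eta$ are the averages of $1-2p_\nu$ and of $\frac12[3(1-2p_\nu)^2-1]$ with the weights $p_\nu(1-p_\nu)/V$. Also, $Vh$ is the mean of $[(J-n)^2-\zeta(J-n)-V]^2$. Therefore
\begin{equation}\label{basic}
0<V<n,\qquad |\zeta|<1,\qquad |\eta|<1,\qquad -\frac{1-\zeta^2}{2}\le\zeta'<1-\zeta^2,\qquad h\ge0 .
\end{equation}

\section{The photon added coherent states}\label{pa}

\subsection{Construction}

From now on $m\ge1$. Normalizing $K_+^m|\psi_z^\ell\rangle$ gives the PABGLCSs of \cite{LSA}:
\begin{equation}
|\psi_{zm}^\ell\rangle=G_m(x)^{-1/2}\sum_{j\ge0}\frac{z^j\,|\psi_{j+m}^\ell\rangle}{\sqrt{F_m(j)}},\qquad
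F_m(j)=\frac{j!^2\,\Gamma(j+L)^2}{(j+m)!\,\Gamma(j+m+L)},
\end{equation}
where $G_m(x)=\sum_jx^j/F_m(j)$. Comparing coefficients yields two relations between consecutive values of $m$, valid also for $m=0$:
\begin{equation}\label{two}
G_{m+1}=(\theta+m+1)(\theta+m+L)G_m,\qquad xG_{m+1}=\theta^2(\theta+\ell)^2G_m .
\end{equation}
The first shows that $G_m\in\cL$. We shall also use
\begin{equation}\label{D}
D(j)=\frac{F_m(j)}{F_m(j-1)}=j^2\sigma(j),\qquad \sigma(j)=\frac{(j+\ell)^2}{(j+m)(j+m+\ell)} .
\end{equation}

\subsection{The mathematical properties}

Normalizability and continuity in $z$ hold because $G_m$ is entire. A resolution of unity on the span of the $\psi_k^\ell$ with $k\ge m$ requires a positive density with moments $F_m(j)$. The Mellin convolution method of \cite{SP} supplies one for every real $\ell\ge0$. Indeed, $F_m(j)$ is the product of the $j$-th moments of $2s^{\ell/2}K_\ell(2\sqrt s)$ on $(0,\infty)$, and of $(1-s)^{m-1}/(m-1)!$ and $s^\ell(1-s)^{m-1}/(m-1)!$ on $(0,1)$.

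\subsection{The statistical properties}

Let $z\neq0$, and let $J,n,V,\zeta,\delta,\eta,h$ now refer to $g=G_m$. Then $N=m+J$ and
\begin{equation}
\mu=\langle N\rangle=m+n,\qquad Q_m=V/\mu-1 .
\end{equation}
The mean $\mu$ increases from $m$ to $\infty$ with $|z|$. It never vanishes, so the restriction on $|z|$ made in \cite{LSA} to avoid a zero of $\langle N\rangle$ is not needed.

\subsubsection{\textit{The photon-number distribution and the intensity correlation functions}}

Let $\phi_k=\langle N(N-1)\cdots(N-k+1)\rangle$ and $g^{(k)}=\phi_k/\mu^k$.

\begin{theorem}\label{all}
For all $m\ge1$, $\ell\ge0$ and $z\ne0$, one has $1>g^{(2)}>g^{(3)}>\cdots$ and $-1<Q_m<-m/\mu$.
\end{theorem}

\begin{proof}
Every derivative $f_k=(d/dx)^k(x^mG_m)$ lies in $\cL$, so it is strictly log-concave on $x>0$. Since $\phi_k=x^kf_k/f_0$, this gives $\phi_{k+1}\phi_{k-1}<\phi_k^2$. Hence $\phi_{k+1}<\mu\phi_k$ for $k\ge1$. The bounds on $Q_m$ follow from $0<V<n$.
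\end{proof}

\subsubsection{\textit{The Mandel parameter as a function of the amplitude}}

Put $r=|z|$ and $f(r)=r^{2m}G_m(r^2)$. By (\ref{two}) and the large-argument expansion of $I_\ell$, which may be differentiated term by term, $f$ equals $r^{4m-\ell-1/2}e^{2r}$ times an asymptotic series in $1/r$. Hence $\mu=r+(8m-2\ell-1)/4+O(1/r)$ and $V=r/2+O(1/r)$, so that
\begin{equation}\label{asym}
Q_m=-\frac12-\frac{8m-2\ell-1}{8r}+O(r^{-2}),\qquad r\to\infty .
\end{equation}
The sign of this correction turns out to decide the behaviour at all amplitudes.

\begin{theorem}\label{half}
If $\ell\le4m-1/2$, then $Q_m<-1/2$ for every $z$, and $\sup_zQ_m=-1/2$. If $\ell>4m-1/2$, there is a unique $r_0>0$ such that $Q_m+1/2$ has the sign of $|z|-r_0$.
\end{theorem}

\begin{proof}
Write $f=\sum_{k\ge m}\alpha_kr^{2k}$. By (\ref{D}), for $k>m$,
\[
\gamma(k):=\frac{2k(2k-1)\alpha_k}{\alpha_{k-1}}=\frac{4k^2(k-\frac12)(k+\ell)}{(k-m)^2(k-m+\ell)^2}.
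\]
For real $k>m$ we have $-d\ln\gamma/dk=\int_0^\infty e^{-ks}\varphi(s)\,ds$, where
\[
\varphi(s)=2e^{ms}-e^{s/2}-2+2e^{(m-\ell)s}-e^{-\ell s}.
\]

Suppose $\ell\le4m-1/2$. For $s>0$, $\varphi$ decreases with $\ell$. At $\ell=4m-1/2$, with $\beta=e^{-ms}$,
\[
\varphi=(1-\beta)\left\{2/\beta-e^{s/2}\left[2-(1-\beta)^2(1+\beta)\right]\right\}>0,
\]
because $e^{s/2}<1/\beta$. So $\gamma$ is decreasing.

Suppose $\ell>4m-1/2$. The coefficients of $\varphi$, ordered by exponent, have three sign changes. By Descartes' rule for exponential sums \cite[Part V]{PS}, $\varphi$ has at most three real zeros. Now $\varphi(0)=0$, the slope there is $4m-\ell-1/2<0$, and $\varphi(\pm\infty)=\pm\infty$. Hence $\varphi$ has exactly one positive zero $s_0$, and has the sign of $s-s_0$ for $s>0$. It follows that $\int_0^\infty e^{-k(s-s_0)}\varphi(s)\,ds$ decreases with $k$. So $\gamma$ first decreases and then, possibly, increases.

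Let subscripts $r$ denote derivatives, and put $U=f_{rr}/f$, so that $U(0^+)=+\infty$. For a constant $c$, the series $f_{rr}-cf$ has a positive first coefficient, followed by the coefficients $\alpha_{k-1}(\gamma(k)-c)$. By Descartes' rule for power series \cite[Part V]{PS}, $U-c$ has at most one positive zero in the first case and at most two in the second, counted with multiplicity.

In the first case $U$ therefore has no critical point, and $U_r<0$. In the second, any critical point is the strict global minimum of $U$. So $U_r$ changes sign at most once, from negative to positive.

Finally, the function
\[
W=ff_{rr}-f_r^2=\frac{4\mu f^2}{r^2}\left(Q_m+\frac12\right)
\]
satisfies $W(0)=0$ and $W_r=f^2U_r$. In the first case $W<0$ for all $r>0$. In the second, $W$ is negative near $0$ and has at most one positive zero. Equation (\ref{asym}) shows that this zero exists, and gives the supremum in the first case. At $z=0$ one has $Q_m=-1$.
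\end{proof}

For the TDLP, the variance of $N$ is thus less than half the Poisson value at every amplitude exactly when $\ell\le4m-1$.

\subsubsection{\textit{Photon addition at fixed mean photon number}}

\begin{theorem}\label{convex}
Consider two states with the same $\langle N\rangle$, nonzero amplitudes, and distinct parameters $(m,\ell)$ and $(\tilde m,\tilde\ell)$, where $\tilde m\ge m$ and $\tilde\ell\le\ell$. Then the second has the strictly smaller variance.
\end{theorem}

\begin{proof}
We use the log-concave likelihood ratio criterion \cite{Whitt}. The quantity
\[
\frac{d}{dk}\ln D(k-m)=\frac2{k-m}+\frac2{k-m+\ell}-\frac1k-\frac1{k+\ell}
\]
increases with $m$ and decreases with $\ell$. So the ratio $\tilde P_k/P_k$ of the two distributions is strictly log-concave for $k\ge\tilde m$, and vanishes for $m\le k<\tilde m$. Thus $\tilde P_k>P_k$ exactly on an interval $[k_1,k_2]$, which is bounded because the means agree. Then $\sum_k(\tilde P_k-P_k)(k-k_1+\frac12)(k-k_2-\frac12)<0$, and this sum is the difference of the variances.
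\end{proof}

\subsubsection{\textit{Photon addition at fixed amplitude}}

The comparison made in \cite{LSA} keeps $z$ fixed, and here the outcome is different.

\begin{theorem}\label{add}
Let $m\ge1$, $\ell\ge0$ and $z\ne0$, and consider the inequality
\begin{equation}\label{mono}
Q_{m+1}(z)<Q_m(z).
\end{equation}
\begin{enumerate}
\item[(a)] It holds for every $z\ne0$ if and only if $m(m+1)\le\ell+1$. Otherwise it is strictly reversed for all small $z$.
\item[(b)] It holds for $|z|\ge1$ if $\ell\ge2m$, or if $\mu\ge m+6$, or if $m\ge m_0$, where $m_0$ is an absolute constant. For $|z|\ge15/2$ it holds for all $m$ and $\ell$.
\item[(c)] For each $z$ with $0<|z|<1$, it is strictly reversed when $m=j^2$, $\ell=j^3$ and the integer $j$ is large.
\end{enumerate}
\end{theorem}

Each relation in (\ref{two}) gives an expression for the change of the variance. The first alone yields (a) and (c). For (b) we combine the two.

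\paragraph{A first criterion.}
Put
\[
\tau=G_{m+1}/G_m=V+(\mu+1)(\mu+L),\qquad b=2\mu+\ell+2,\qquad B=b+\zeta .
\]
Then $\tau'=VB$ and $B'=h$. Adding a photon changes the mean to $\mu+u$ and the variance to $V+u'$, where
\begin{equation}\label{u1}
u=1+Y,\qquad Y=VB/\tau>0,\qquad u'=Y(\zeta-Y+h/B).
\end{equation}
So (\ref{mono}) means $\mu u'<uV$. Using $\zeta B+h=\zeta b+\eta+2V$ and $\mu b-\tau=\mu^2-L-V$, this becomes
\begin{equation}\label{C1}
\mu^2+\mu\eta-L<\mu b\delta+V(\ell+3+\zeta)+\mu VB^2/\tau .
\end{equation}
Reversing (\ref{C1}) strictly reverses (\ref{mono}) strictly.

\begin{lemma}\label{fail}
If (\ref{mono}) fails, then $\zeta>1/2$, $B^2>4\tau$ and
\begin{equation}\label{T}
V(4\mu+\ell+7/2)<\mu^2+\mu-L .
\end{equation}
\end{lemma}

\begin{proof}
The left side of (\ref{C1}) is less than $\mu^2+\mu\le\mu b/2$, and the three terms on the right are positive. So failure forces $\delta<1/2$. Next, $\tau=V+(b^2-\ell^2)/4\le b^2/2$, so the last term is at least $2\mu V$, and failure forces $4V\le b$. Hence $B^2>b^2+b\ge4\tau$. Dropping $\mu b\delta$ from the failed inequality gives (\ref{T}).
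\end{proof}

We also need
\begin{equation}\label{Lam}
\Lambda_0=\langle J^2\rangle=n^2+V=x\left\langle\frac1{\sigma(J+1)}\right\rangle,\qquad
u_0=\frac{\Lambda_0'}{\Lambda_0}=\frac{V(2n+\zeta)}{n^2+V},
\end{equation}
where the last form of $\Lambda_0$ follows from (\ref{D}). For $\ell\ge2m$ the function $\sigma$ is decreasing, because
\[
\frac1{j+m}+\frac1{j+m+\ell}\ge\frac2{j+m+\ell/2}\ge\frac2{j+\ell}.
\]
Then $1/\sigma(J+1)$ has nonnegative covariance with $J$. This gives $u_0\ge1$, that is, $V(2n-\delta)\ge n^2$. Thus
\begin{equation}\label{large}
\ell\ge2m\quad\Longrightarrow\quad u_0\ge1,\qquad V>\frac n2,\qquad \Lambda_0\ge\frac{x(m+1)(m+L)}{L^2}.
\end{equation}

\paragraph{Proof of (a).}
As $x\to0$, the right side of (\ref{C1}) tends to $0$ and the left side to $m(m+1)-L$. This gives the reversal when $m(m+1)>L$.

Let $m(m+1)\le L$ and suppose that (\ref{mono}) fails. Then (\ref{T}) gives
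\begin{equation}\label{Ta}
V(4n+4m+\ell+7/2)<n(n+2m+1).
\end{equation}
For $\ell\ge2m$ this contradicts $V>n/2$. Only the case $m=1$, $1\le\ell<2$ remains. There (\ref{Ta}) contradicts $V\ge n-n^2$ if $n\le1/2$, and contradicts $V\ge n/3$ if $n\ge1/2$. The first bound follows from the Bernoulli representation. By Theorem \ref{convex}, it suffices to prove the second for $m=\ell=1$.

In that case $\Lambda_0=x(1+\chi)$ with $\chi=\langle1/(J+2)\rangle$. Since $\chi'=\mathrm{Cov}(J,1/(J+2))\le0$, we have $u_0\ge1+\chi'$. The sequence $j/6+1/(j+2)$ is nondecreasing, so $\chi'\ge-V/6$. Also
\[
\chi=\int_0^1s\langle s^J\rangle\,ds\le\int_0^1e^{-(n+1)(1-s)}ds\le\frac1{n+1},
\]
so $\chi'=1-(n+2)\chi\ge-1/(n+1)$. If $V<n/3$, then (\ref{Lam}) gives $u_0<1-n/(3n+1)$, and therefore
\[
\frac n{3n+1}<\min\left\{\frac n{18},\frac1{n+1}\right\}.
\]
The first entry excludes $n\le5$ and the second excludes $n\ge5$. \qed

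\paragraph{Proof of (c).}
Fix $x<1$ and let $j\to\infty$. The first three coefficients of $G_m$ give
\[
\lambda:=\sum_\nu\frac x{x_\nu}=\frac x{D(1)}\sim\frac xj,\qquad
\sum_\nu\frac{x^2}{x_\nu^2}=\lambda^2\left(1-\frac{2D(1)}{D(2)}\right)\sim\frac{\lambda^2}2 .
\]
Hence $n\sim V\sim\lambda$, and $\delta=2\sum p_\nu^2(1-p_\nu)/V\le(1+o(1))\lambda$. The left side of (\ref{C1}) is $(1+o(1))j^4$. On the right, the first term is at most $(x+o(1))j^4$ and the other two are $O(j^2)$. \qed

\paragraph{A second criterion.}
We now apply the second relation in (\ref{two}) one factor at a time. Let $g_0=G_m$ and $g_{i+1}=(\theta+c_i)g_i$, with $(c_0,c_1,c_2,c_3)=(0,0,\ell,\ell)$. All the $g_i$ lie in $\cL$, so the corresponding quantities $n_i,V_i,\zeta_i,h_i$ obey (\ref{basic}). Put
\[
e_i=n_i+c_i,\qquad y_i=V_i/e_i\in(0,1),\qquad w_i=\zeta_i-2y_i .
\]
Successive logarithmic differentiations of $g_{i+1}=e_ig_i$ give the following relations, which are of the type familiar from the quotient-difference algorithm:
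\begin{gather}
n_{i+1}=n_i+y_i,\qquad V_{i+1}=V_i+y_i(\zeta_i-y_i)=y_i(e_i+\zeta_i-y_i)\le V_i+\tfrac14,\label{qd1}\\
\zeta_{i+1}-\zeta_i=\frac{y_ih_i}{V_{i+1}}-2y_i=\frac{h_i-2V_{i+1}}{e_i+y_i+w_i}.\label{qd2}
\end{gather}
By (\ref{basic}), $h_i-2V_{i+1}\ge(w_i^2-1)/2$. This can be negative only if $|w_i|<1$, so
\begin{equation}\label{dz}
\zeta_{i+1}-\zeta_i\ge-\frac1{2(e_i-1)}\qquad\text{when }e_i>1 .
\end{equation}

Group the factors in pairs. For $i=0,2$, consistently with (\ref{Lam}), put
\begin{gather*}
\Lambda_i=g_{i+2}/g_i=e_i^2+V_i,\qquad v_i=V_i/\Lambda_i,\qquad C_i=2e_i+\zeta_i,\\
u_i=\Lambda_i'/\Lambda_i=v_iC_i=y_i+y_{i+1},\qquad R_i=h_i/C_i .
\end{gather*}
Then $C_i>0$ and $u_i'=u_i(\zeta_i-u_i+R_i)$. From $C_i=2(e_i+y_i)+w_i$ and $v_i=y_i/(e_i+y_i)$ one finds
\[
v_iC_i^2-4V_i+1-\zeta_i^2=1-(1-v_i)w_i^2 .
\]
Since $2h_i\ge4V_i-1+\zeta_i^2$, it follows that
\begin{equation}\label{a}
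u_i-2R_i\le a_i:=\frac{1-(1-v_i)w_i^2}{C_i}\le\frac1{C_i}.
\end{equation}

By (\ref{two}), $\Lambda_0\Lambda_2=x\tau$, so $u=u_0+u_2$. Define $R$ by $u'=u(\zeta-u+R)$, and put $\Theta=u_0+\zeta_2-\zeta$. Then
\begin{equation}\label{R}
uR=u_0R_0+u_2R_2+u_2(u_0+\Theta).
\end{equation}
By (\ref{qd1}) and (\ref{qd2}),
\[
u_0+\Theta=\frac{y_0h}{V_1}+\frac{y_1h_1}{V_2}\ge\frac h{n+\zeta-y_0}\ge R_0 .
\]
Together with (\ref{a}) and (\ref{R}), this gives two estimates:
\begin{equation}\label{Rb}
R\ge R_0\ge\frac{u_0-a_0}2,\qquad u(u-2R)\le u_0a_0+u_2a_2-2u_2\Theta .
\end{equation}

Eliminating $\zeta$ between (\ref{u1}) and the definition of $R$ gives $u'/u=Y(1-R+h/B)$. Hence (\ref{mono}) is also equivalent to
\begin{equation}\label{C2}
BR>\mu+\zeta+h-(L+V)/\mu .
\end{equation}

Put $\kappa=(1+4\Lambda_0)^{-1/2}$. The next two lemmas compare both sides of this criterion with $\kappa$.

\begin{lemma}\label{Flem}
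If $x\ge1$ and (\ref{mono}) fails, then $u-2R>\kappa\ell/\sqrt{\Lambda_2}$.
\end{lemma}

\begin{proof}
Since $Bu=B+VB^2/\tau$, the failure of (\ref{C2}) reads
\[
B(u-2R)\ge\ell+\frac{2(L+V)}\mu+(2-\zeta-2\zeta')+V\left(\frac{B^2}\tau-4\right).
\]
By Lemma \ref{fail} and (\ref{basic}), the last term is positive and $2-\zeta-2\zeta'>\zeta(2\zeta-1)>0$. Thus $u-2R>\ell(1+2/\mu)/(b+1)\ge\ell/b$. Finally, $x\ge1$ gives $b^2\le4\tau+\ell^2\le4\Lambda_0\Lambda_2+\Lambda_2=\Lambda_2/\kappa^2$.
\end{proof}

\begin{lemma}\label{alg}
Let $n,V>0$ and $\zeta$ be any real numbers with $C_0=2n+\zeta>0$, and define $u_0,a_0,\kappa$ from them as above. If $u_0\ge1$ or $u_0\ge3/(2C_0)$, then $a_0<\kappa$.
\end{lemma}

\begin{proof}
Write $s=1/C_0$, $w=w_0$, $v=v_0=u_0s<1$ and $X=(1-v)w^2$. Either hypothesis gives $s<1$ and $s(3-s^2)<2u_0$; in the first case we use $s(3-s^2)<2$ for $s<1$. Since $4\Lambda_0=(1-v)(C_0-w)^2$, we have
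\[
Z:=s^2/\kappa^2=s^2+(1-v)(1-ws)^2 .
\]
Maximizing a quadratic in $w$ gives
\[
Z-1-2X=s^2-v-(1-v)\left[2ws+(2-s^2)w^2\right]\le\frac{s^2(3-s^2)-2v}{2-s^2}<0 .
\]
If $X\ge1$, then $a_0\le0$. Otherwise $(a_0/\kappa)^2=(1-X)^2Z<(1-X)^2(1+2X)\le1$.
\end{proof}

\paragraph{Proof of (b).}
Let $x\ge1$ and suppose that (\ref{mono}) fails. We reach a contradiction in each case.

\emph{The case $\ell\ge2m$.} Insert $V>n/2$ in (\ref{T}). This gives
\[
\mu(m-n+1)>n(\ell+7/2)/2+L>2\mu,
\]
so $m>n+1$ and $m\ge2$. Define $\varsigma>0$ by $\varsigma(\varsigma+1)=\Lambda_0$, so that $\kappa=1/(2\varsigma+1)$. By (\ref{large}), $\varsigma>m/L$ and $\varsigma>n-1/4$.

By (\ref{large}), (\ref{Rb}) and Lemma \ref{alg}, $R\ge R_0>(1-\kappa)/2=\varsigma/(2\varsigma+1)$. Now $B=C_0+2m+L+1$ and $C_0R_0=h$. The failure of (\ref{C2}) therefore gives $R_0(2m+L+1)<\mu+1-L/\mu$, and hence
\[
\Phi:=\frac{\varsigma L-m}{2\varsigma+1}+\frac L\mu-n-1<0 .
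\]
If $n\le3/4$, the first term of $\Phi$ is positive and $L/\mu\ge(2m+1)/(m+3/4)>7/4$, so $\Phi>0$. If $n>3/4$, we replace successively $\varsigma$ by $n-1/4$, $L$ by $2m+1$ and $m$ by $n+1$. None of these steps increases $\Phi$, so
\[
\Phi\ge\frac{2n-7/2}{4n+1}+\frac2{2n+1}>-\frac2{4n+1}+\frac2{2n+1}>0 .
\]
Both possibilities contradict $\Phi<0$.

\emph{The case $n\ge6$.} By (\ref{qd1}), $un\le\sum_{i=0}^3V_i\le4V+3/2$. Since $u>1$, we get $V\ge9u/8$ and $y_0\ge3/16$. With $\zeta>1/2$ this gives
\[
u_0=\frac{y_0(2n+\zeta)}{n+y_0}>\frac38 .
\]
By (\ref{dz}), $\zeta_2\ge\zeta-1/5>3/10$ and $\Theta\ge u_0-1/5>7/40$. Lemma \ref{alg} gives $a_0<\kappa$. Also $C_2>2n+1>1/\kappa$, so $a_2<\kappa$. Thus (\ref{Rb}) yields
\begin{equation}\label{gain}
u-2R\le\kappa-2\Theta u_2/u .
\end{equation}

We bound the last term from below. By (\ref{a}) and $C_0>25/2$,
\[
V_2=V+u_0(\zeta-u_0+R_0)\ge V+\frac{u_0}2\left(\frac{23}{25}-u_0\right).
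\]
If $u_0\le9/10$, then $V_2\ge9u/8$, so $\Theta V_2\ge63u/320$. If $9/10<u_0<2$, then $V_2\ge9u/8-27u_0/50>u/2$ and $\Theta>7/10$, so the same bound holds.

Moreover $\sqrt{\Lambda_2}\le e_2+1/2$ and $e_2\ge6$, which gives $C_2/\sqrt{\Lambda_2}>15/8$. Since $u_2=V_2C_2/\Lambda_2$,
\[
\frac{2\Theta u_2}u\sqrt{\Lambda_2}>\frac{15}4\cdot\frac{63}{320}>\frac{17}{24}\ge\frac{n+5/2}{2n}\ge\kappa\left(\sqrt{\Lambda_2}-\ell\right).
\]
The last step uses $\kappa<1/(2n)$ and $e_2=n+u_0+\ell<n+2+\ell$. So (\ref{gain}) gives $u-2R<\kappa\ell/\sqrt{\Lambda_2}$, contrary to Lemma \ref{Flem}.

\emph{The case $|z|\ge15/2$.} By the two cases above we may assume $\ell<2m$ and $n<6$. Then
\[
(j+m)(j+m+\ell)\ge(j+\ell/2)(j+3\ell/2)\ge\tfrac34(j+\ell)^2,
\]
so $\sigma\le4/3$. By (\ref{Lam}),
\begin{equation}\label{box}
3x/4\le\Lambda_0<n^2+n<42 .
\end{equation}
Hence $x<56<(15/2)^2$, a contradiction.

\emph{The case of large $m$.} Suppose there is a sequence of failures with $x\ge1$ and $m\to\infty$. Again $\ell<2m$ and $n<6$, so (\ref{box}) holds and $\ell\le\sqrt{\Lambda_2}\le\ell+9$. From $m^2<\tau\le\Lambda_0\Lambda_2$ we get $\ell\to\infty$. All the $V_i$ are bounded, so $u_2\to0$ and $Y\to0$, and therefore $u_0\to1$.

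Pass to a subsequence along which $(n,V,\zeta)$ converges. The limit has $n>0$ by (\ref{box}), and $V>0$ because $u_0\to1$. Lemma \ref{alg} gives $a_0<\kappa$ at the limit point. On the other hand, Lemma \ref{Flem} and (\ref{Rb}) give
\[
\kappa\ell/\sqrt{\Lambda_2}<u-2R\le u_2+a_0,
\]
so $\kappa\le a_0$ in the limit. This contradiction completes the proof. \qed

\medskip
The simplest reversal occurs at $\ell=0$. There $Q_1=-1+4|z|^2+O(|z|^4)$ and $Q_2=-1+\frac92|z|^2+O(|z|^4)$, so the second added photon makes a weak state less sub-Poissonian.

\section{Conclusion}\label{concl}

The PABGLCSs of the TDLP are sub-Poissonian to all orders at every amplitude. Two exact conditions govern their Mandel parameter. The condition $\ell\le4m-1/2$ decides whether it always stays below $-1/2$, and $m(m+1)\le\ell+1$ decides whether one more photon always lowers it.

The conclusion of \cite{LSA}, that added photons deepen the nonclassicality, is always correct for the Mandel parameter at fixed mean photon number. At fixed amplitude it is correct for $|z|\ge15/2$. Apart from finitely many integer pairs $(m,\ell)$ it is correct for $|z|\ge1$, and no smaller radius has this property.

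One point is left open. For the pairs with $\ell<2m$ and $m<m_0$ we have obtained the radius $15/2$ rather than $1$, and we have not computed $m_0$. We expect the radius $1$ to hold for these pairs as well, but we have not proved it.

\end{document}
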